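\documentclass[reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cone}{^{\triangleright}}

\begin{document}

\title{Subdivision, the Kan property and relative permutability}
\author{Claude}
\date{Autonomous unpublished manuscript}

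\begin{abstract}
We prove that a finitely complete category with a class of extensions is $(2^k+1)$-permutable if and only if every simplicial object in it becomes Kan after $k$ applications of the functor $\Ex$. The case $k=0$ is the characterisation of the relative Mal'tsev axiom due to Everaert, Goedecke and Van der Linden; the case $k=1$ characterises Goursat categories. For every $k$, any single horn condition in dimension at least two suffices. For $k=0$ we also remove the assumption that simplicial kernels exist.
\end{abstract}

\maketitle

\section*{Introduction}
The Mal'tsev condition is the first in a sequence of ever weaker conditions on a category: \emph{$n$-permutability} of equivalence relations, for $n\geq2$. The Kan property, too, is the first in a sequence: one may ask of a simplicial object $\XX$ that $\Ex^k\XX$ be Kan, which means that $k$ times subdivided horns in $\XX$ have fillers. The first terms of these sequences are known to correspond. In this article we determine the exact correspondence for all $k$.

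\subsection*{Background}
Carboni, Kelly and Pedicchio characterised Mal'tsev categories, among regular categories, by the Kan property of their simplicial objects~\cite[Theorem~4.2]{CKP}. Everaert, Goedecke and Van der Linden~\cite{EGV} replaced the regular epimorphisms by a class $\E$ of \emph{extensions} in a category $\A$, subject to these axioms:
\begin{enumerate}
\item[(E1)] every isomorphism is an extension;
\item[(E2)] an extension can be pulled back along any morphism, and the result is an extension;
\item[(E3)] a composite of extensions is an extension;
\item[(E4)] $g$ is an extension whenever some composite $gf$ is one.
\end{enumerate}
Their \emph{relative Mal'tsev axiom} (E5) asks that each split epimorphism between extensions be a double extension. Under (E1)--(E4), and provided that $\A$ has simplicial kernels, they prove that (E5) is equivalent to the $\E$-Kan property of all simplicial objects~\cite[Theorem~3.13]{EGV}.

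This equivalence has since been studied in relative regular categories~\cite{EGJV}, where (E4) is weakened (a direction we do not pursue), and, for algebraic theories, with structured fillers~\cite{BG} and $\infty$-categorically~\cite{BP}. These results all concern the Mal'tsev case. The conditions ``$\Ex^kX$ is Kan'' on a simplicial set were investigated by Beke~\cite{Beke}, who showed that they belong to distinct model structures; for nerves of categories see also~\cite{MO}.

\subsection*{The Kan property after subdivision}
Our main result, Theorem~\ref{Main}, says that for a finitely complete $\A$, a class $\E$ satisfying (E1)--(E4) and any $k\geq0$,
\begin{center}
\emph{$(\A,\E)$ is $(2^k+1)$-permutable $\Leftrightarrow$ $\Ex^k\XX$ is $\E$-Kan for every simplicial object $\XX$.}
\end{center}
In particular, a regular category is Goursat if and only if $\Ex\XX$ is always Kan. In an $n$-permutable variety, Kan's infinite process of fibrant replacement~\cite{Kan} reaches a Kan complex after $\lceil\log_2(n-1)\rceil$ steps. This number does not depend on the dimension of the horns, and it is optimal.

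\subsection*{Weaker hypotheses}
When permutability fails, we construct one simplicial object which violates \emph{all} of the horn conditions in dimensions $\geq2$. For $k=0$ the construction uses no limits other than those given by (E2). Hence the theorem of~\cite{EGV} holds under (E1)--(E4) alone, and any one horn detects (E5) (Theorem~\ref{Maltsev}). That a horn of dimension two suffices for varieties was shown by Jibladze and Pirashvili~\cite{JP}.

Section~\ref{S1} treats $k=0$. Section~\ref{S2} shows that permutability is necessary and reduces its sufficiency to a statement on simplicial sets. That statement is proved in Sections~\ref{S3}--\ref{S5}.

\section{The relative Mal'tsev axiom without simplicial kernels}\label{S1}
Throughout the article, $(\A,\E)$ satisfies (E1)--(E4). In particular, split epimorphisms are extensions and may be pulled back.

\begin{definition}
A simplicial object $\XX$ \defn{fills $(m,i)$-horns} if, for every family $(x_j\colon T\to X_{m-1})_{j\neq i}$ with $\partial_jx_l=\partial_{l-1}x_j$ for $j<l$, there are an extension $e\colon T'\to T$ and a morphism $x\colon T'\to X_m$ such that $\partial_jx=x_je$ for all $j\ne i$. It is \defn{$\E$-Kan} if for all $m\geq1$ and $0\leq i\leq m$ the object of $(m,i)$-horns exists and the comparison from $X_m$ to it is an extension.
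\end{definition}

When the horn object exists, (E2) and (E4) show that $\XX$ fills $(m,i)$-horns exactly when this comparison is an extension.

We use two results of~\cite{EGV}, neither of which needs simplicial kernels. By \cite[Proposition~3.11]{EGV}, (E5) implies that all simplicial objects are $\E$-Kan. (The terminal object used there for convenience may be freely adjoined, with its identity as the only new extension.) By \cite[Proposition~3.3]{EGV}, (E5) holds if and only if $\langle a,f\rangle\colon A\to U\times_BV$ is an extension for every \defn{double split epimorphism}. This is a commutative square
\begin{equation}\label{Square}
\vcenter{\xymatrix{A\ar[r]^f\ar[d]_a&V\ar[d]^b\\U\ar[r]_g&B}}
\end{equation}
with sections $\bar a,\bar b,\bar f,\bar g$ such that $a\bar f=\bar gb$, $f\bar a=\bar bg$ and $\bar a\bar g=\bar f\bar b$.

\begin{proposition}\label{NoHorn0}
If (E5) fails, then there is a simplicial object which does not fill $(m,i)$-horns for any $m\geq2$ and $0\le i\le m$.
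\end{proposition}
\begin{proof}
Choose \eqref{Square} with $\langle a,f\rangle\notin\E$, and work in the slice over $B$. There the objects $A$, $U$ and $V$ have finite powers. The sections give them base points; we write $0$ for morphisms which factor through these, so that $a\bar f=0$ and $f\bar a=0$.

Let $K$ be a simplicial set and $T$ an object over $B$. A \emph{$T$-labelling} of $K$ consists, for each triple $(m,r,s)$ with $m\geq2$ and $0\leq r<s\leq2$, of functions
\begin{gather*}
u\colon K_{m-1}\to\Hom_B(T,U),\qquad v\colon K_{m-1}\to\Hom_B(T,V),\\
\alpha\colon K_m\to\Hom_B(T,A)
\end{gather*}
with $a\alpha(\sigma)=u(\partial_r\sigma)$ and $f\alpha(\sigma)=v(\partial_s\sigma)$. We require that $u$ and $v$ be $0$ on degenerate simplices, and that $\alpha(\sigma)=0$ when both $\partial_r\sigma$ and $\partial_s\sigma$ are degenerate. Labellings are contravariant in $K$ and in $T$.

For $K=\Delta^d$, only triples with $m\leq d+1$ contribute. So the labels which are not required to vanish are indexed by finite sets: $I$ for $u$ and for $v$, and $J$ for $\alpha$. A labelling is then a cone on a diagram
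\[
\xymatrix{U^I\ar[r]&U^J&A^J\ar[l]_{a^J}\ar[r]^{f^J}&V^J&V^I\ar[l]}
\]
in which every component of an outer arrow is a projection or $0$. This diagram has a limit $X_d$. Indeed, $U^I\times_{U^J}A^J$ exists because $a^J$ is split, and its morphism to $V^J$ is split by $\langle0,\bar f^J\rangle$, so that the second pullback exists too. By the Yoneda lemma the $X_d$ form a simplicial object $\XX$.

Suppose that $\XX$ fills $(m,i)$-horns, where $m\geq2$. Choose $r<s$ in $\{0,1,2\}\setminus\{i\}$, and let $\delta^r,\delta^s$ be the corresponding facets of $\Delta^m$. Let $T=U\times_BV$, with projections $u_0$ and $v_0$. We label $\Lambda^m_i$ as follows. For the triple $(m,r,s)$ put $u(\delta^r)=u_0$, $v(\delta^s)=v_0$ and
\[
\alpha(\sigma)=\bar au_0\ \text{ if }\partial_r\sigma=\delta^r,\qquad
\alpha(\sigma)=\bar fv_0\ \text{ if }\partial_s\sigma=\delta^s.
\]
All other labels are $0$. The two cases exclude each other, since no simplex of the horn contains all vertices of $\Delta^m$. Restricting this labelling to the facets gives a horn in $\XX$. A filler, defined on an extension $e\colon T'\to T$, is automatically a morphism over $B$. It is thus a $T'$-labelling of $\Delta^m$, and the label $\alpha$ of the top simplex satisfies $\langle a,f\rangle\alpha=e$. By (E4) this contradicts the choice of the square.
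\end{proof}

Together with the results quoted above, this proves:

\begin{theorem}\label{Maltsev}
For any pair $(\A,\E)$ satisfying (E1)--(E4), the following are equivalent:
\begin{enumerate}
\item[(i)] (E5) holds;
\item[(ii)] all simplicial objects are $\E$-Kan;
\item[(iii)] each simplicial object fills $(m,i)$-horns for some $m\geq2$ and some $i$.\qed
\end{enumerate}
\end{theorem}

\section{Relative permutability}\label{S2}
From now on $\A$ is finitely complete. A simplicial set is \defn{finite} if it has finitely many non-degenerate simplices. For such an $M$ and a simplicial object $\XX$, the object $\XX(M)$ of maps from $M$ to $\XX$ is a finite limit of the $X_d$. Writing $\sd$ for barycentric subdivision, we put $(\Ex^k\XX)_m=\XX(\sd^k\Delta^m)$, as in~\cite{Kan}.

We compose relations from left to right, and write $(R,S)_n=RSR\cdots$ with $n$ factors. Equivalence relations $R$ and $S$ on a set \defn{$n$-permute} if $(R,S)_n=(S,R)_n$. This composite is then their join. For equivalence relations on an object $A$ of $\A$, let $C_n(R,S)$ be the object of chains $x_0\mathrel Rx_1\mathrel Sx_2\cdots x_n$, mapped to $A\times A$ by $(x_0,x_n)$.

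\begin{definition}
The pair $(\A,\E)$ is \defn{$n$-permutable} if the projection
\[
C_n(R,S)\times_{A\times A}C_n(S,R)\to C_n(R,S)
\]
is an extension for all equivalence relations $R$, $S$ on any object $A$.
\end{definition}

For a regular category with its regular epimorphisms this is the usual notion~\cite{CKP}. The cases $n=2$ and $n=3$ define Mal'tsev and \defn{Goursat} categories.

\subsection*{Reduction to sets}
A \defn{point} of $(\A,\E)$ is a functor $\A\to\Set$ which preserves finite limits and sends extensions to surjections. Points commute with $\XX(M)$, $\Ex^k$ and $C_n$. Whenever we use points we assume $\A$ small. This is harmless, as the objects in question lie in a small full subcategory closed under finite limits.

\begin{lemma}\label{Points}
A morphism $f$ is an extension if and only if every point sends it to a surjection.
\end{lemma}
\begin{proof}
The extensions, as singleton covers, form a pretopology. By Deligne's theorem~\cite[IX.11]{MM}, sheaves on a finitely complete site with finite covers form a topos with enough points. Each point of this topos restricts to a point of $(\A,\E)$. If these all send $f$ to a surjection, then $f$ induces an epimorphism of sheaves, so it is locally surjective. Hence some extension factors through $f$, and (E4) applies. The converse holds by definition.
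\end{proof}

\begin{definition}
A simplicial set $X$ is \defn{$n$-permutable} if, for every finite simplicial set $M$ and all simplicial subsets $M_0,M_1\subseteq M$, the equivalence relations ``agree on $M_0$'' and ``agree on $M_1$'' on $\Hom(M,X)$ $n$-permute.
\end{definition}

\begin{lemma}\label{Closure}
\begin{enumerate}
\item[(i)] If $(\A,\E)$ is $n$-permutable, then so is $F\XX$ for every point $F$ and every simplicial object $\XX$.
\item[(ii)] If $X$ is $n$-permutable and $\Gamma^\bullet$ is a cosimplicial object in finite simplicial sets, then $Y=\Hom(\Gamma^\bullet,X)$ is $n$-permutable. In particular, so is $X^\Sigma$ for finite $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply $F$ to the kernel pairs of $\XX(M)\to\XX(M_0)$ and $\XX(M)\to\XX(M_1)$. For (ii), we have $\Hom(M,Y)=\Hom(M\otimes\Gamma,X)$, where the coend $M\otimes\Gamma$ is finite. Agreement on $M_a$ corresponds to agreement on the image of $M_a\otimes\Gamma$.
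\end{proof}

The next lemma is a local form of the classical term condition for $n$-permutability; compare~\cite{HM,Schmidt}.

\begin{lemma}\label{Terms}
Let $X$ be $n$-permutable, $X'\subseteq X$ finite and $\ell\geq2$. Let $M_a\subseteq(X')^\ell$ be defined by the equations $x_b=x_{b+1}$ for all $b\equiv a\pmod2$, $1\leq b<\ell$. There are simplicial maps $\tau_0,\dots,\tau_n\colon(X')^\ell\to X$ such that $\tau_0$ is the first projection, $\tau_n$ is the last projection, and $\tau_a=\tau_{a+1}$ on $M_a$ for $0\leq a<n$.
\end{lemma}
\begin{proof}
The projections numbered $b$ and $b+1$ agree on $M_b$. So the first and the last projection are related by the join of the relations $R$, $S$ given by $M_0$, $M_1$. This join is $(R,S)_n$.
\end{proof}

It follows that $\tau_a(x,\dots,x)=x$ for all $a$. If $n$ is odd and $\ell$ is even, then also
\begin{equation}\label{Identities}
\tau_1(x,y,\dots,y,z)=x,\qquad\tau_{n-1}(x,y,\dots,y,z)=z.
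\end{equation}

\subsection*{Permutability is necessary}

\begin{proposition}\label{NoHorn}
Suppose that $(\A,\E)$ is not $(2^k+1)$-permutable. If $k=0$, some simplicial object does not fill $(2,1)$-horns. If $k\geq1$, there is a simplicial object $\XX$ such that $\Ex^k\XX$ does not fill $(m,i)$-horns for any $m\geq2$ and $0\le i\le m$.
\end{proposition}
\begin{proof}
Put $n=2^k+1$. By Lemma~\ref{Points} there are equivalence relations $R$, $S$ on an object $A$ and a point $F$ with $(FS,FR)_n\nsubseteq(FR,FS)_n$. Let $\XX$ be the $1$-coskeleton of the reflexive graph $C_2(R,S)\rightrightarrows A$. Since $F$ preserves horn filling, we may apply it and argue with sets.

Write $x\mathrel{\rho_j}y$ when $\Ex^j\XX$ has an edge from $x$ to $y$. Then $\rho_0=RS$ and $\rho_{j+1}=\rho_j\rho_j^{\mathrm{op}}$, so that $\rho_j=(R,S)_{2^j+1}$. If $k=0$ and $(2,1)$-horns can be filled, then $SR\subseteq\rho_0\rho_0\subseteq RS$, a contradiction.

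Let $k\geq1$ and suppose that $\Ex^k\XX$ fills $(m,i)$-horns, where $m\geq2$. Given $x\mathrel{\rho_k}y\mathrel Sz$, there is a zigzag $x\to w\leftarrow y\to z$ in $\Ex^{k-1}\XX$. Choose $t\in[m]\setminus\{i\}$. Map the poset of simplices of $\Lambda^m_i$ to this zigzag by sending $\{t\}$ to $x$, the other simplices containing $t$ to $w$, the facet $[m]\setminus\{t\}$ to $z$, and the remaining simplices to $y$. This is order-preserving, so it defines a map $\sd\Lambda^m_i\to\Ex^{k-1}\XX$. An extension to $\sd\Delta^m$ gives edges from $x$ and from $z$ to a common vertex, whence $x\mathrel{\rho_k}z$. As $n$ is odd, we find
\[
(S,R)_n\subseteq(R,S)_{n+1}=\rho_kS\subseteq\rho_k=(R,S)_n,
\]
which is again a contradiction.
\end{proof}

\begin{corollary}\label{Two}
$(\A,\E)$ is $2$-permutable if and only if (E5) holds.
\end{corollary}
\begin{proof}
Theorem~\ref{Maltsev} and Proposition~\ref{NoHorn} show that (E5) implies $2$-permutability. Conversely, given \eqref{Square}, let $R$ and $S$ be the kernel pairs of $a$ and $f$. In the notation of the proof of Proposition~\ref{NoHorn0} we have $\bar fv_0\mathrel R0\mathrel S\bar au_0$. By $2$-permutability there are an extension $e$ and a morphism $\alpha$ with $\bar fv_0e\mathrel S\alpha\mathrel R\bar au_0e$. Then $\langle a,f\rangle\alpha=e$, and (E4) applies.
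\end{proof}

\section{Subdivided simplices}\label{S3}
All posets and simplicial complexes below are finite, and subposets carry the induced order. A map from a poset to a simplicial set means a map from its nerve. We also view a poset as the complex of its non-empty chains. For a complex $L$, let $\chi L$ be its poset of simplices. Thus $\sd^kL=\chi^kL$ for a subcomplex $L$ of $\Delta^m$ and $k\geq1$. The operation $\chi$ turns subcomplexes into down-sets and preserves unions and intersections. The nerve of a union of down-sets is the union of their nerves.

\subsection*{Dismantling}
An element $x$ of a poset is a \defn{beat point} if there is a least element strictly above $x$ or a greatest element strictly below $x$. A poset \defn{dismantles} to a subposet if the latter is obtained by successively removing beat points~\cite{Stong}. A vertex $v$ of a complex is \defn{dominated} by $v'\neq v$ if $\sigma\cup\{v'\}$ is a simplex for every simplex $\sigma\ni v$. A \defn{strong collapse} is a sequence of deletions of dominated vertices. The following is due to Barmak and Minian~\cite{BM}; we recall the argument.

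\begin{lemma}\label{Collapse}
If $L$ strongly collapses to $L'$, then $\chi^jL$ dismantles to $\chi^jL'$ for all $j\geq1$.
\end{lemma}
\begin{proof}
A beat point is a dominated vertex, so it suffices to treat $j=1$ and the deletion of one vertex $v$, dominated by $v'$. First remove the simplices $\sigma$ containing $v$ but not $v'$, by decreasing dimension; at its turn, $\sigma$ has $\sigma\cup\{v'\}$ as least element above it. Then remove those containing $v$ and $v'$, by increasing dimension; now $\sigma\setminus\{v\}$ is the greatest element below $\sigma$.
\end{proof}

\subsection*{Separation}
The number $2^k$ enters through the following notion.

\begin{definition}
A pair $(P,Q)$ of down-sets of a poset $D$ is \defn{$N$-separated} if there is a function $\theta\colon D\setminus(P\cap Q)\to\{0,\dots,N\}$ which is $0$ on $P\setminus Q$, is $N$ on $Q\setminus P$, and satisfies $|\theta(x)-\theta(y)|\leq1$ for comparable $x$, $y$.
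\end{definition}

\begin{lemma}\label{Separation}
Let $A$ and $B$ be subcomplexes of $L$ whose union is a full subcomplex. Then $(\chi^jA,\chi^jB)$ is $2^{j+1}$-separated in $\chi^jL$ for all $j\geq1$.
\end{lemma}
\begin{proof}
Let $j=1$. For a simplex $\sigma\notin A\cap B$, let $\sigma_0$ be the set of its vertices which lie in $A\cup B$. By fullness, $\sigma_0$ is empty or a simplex of $A\cup B$. Put
\[
\theta(\sigma)=\begin{cases}
0&\text{if }\sigma=\sigma_0\in A\setminus B,\\
1&\text{if }\sigma\neq\sigma_0\in A\setminus B,\\
2&\text{if $\sigma_0$ is empty or in $A\cap B$},\\
3&\text{if }\sigma\neq\sigma_0\in B\setminus A,\\
4&\text{if }\sigma=\sigma_0\in B\setminus A.
\end{cases}
\]
Let $\sigma\subseteq\sigma'$. If $\sigma_0\in A\setminus B$ then $\sigma'_0\in A\setminus B$, so both values lie in $\{0,1\}$. The case of $B\setminus A$ is symmetric. If $\theta(\sigma)=2$ then $\sigma\neq\sigma_0$, so $\sigma'\neq\sigma'_0$ and $\theta(\sigma')\in\{1,2,3\}$.

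It remains to see that if $\theta$ makes $(P,Q)$ $N$-separated in $D$, then $(\chi P,\chi Q)$ is $2N$-separated in $\chi D$. To a chain $c\nsubseteq P\cap Q$ assign the sum of the least and the greatest value of $\theta$ on $c\setminus(P\cap Q)$. If $\theta$ takes a single value $a$ there, then $c$ and its subchains not in $P\cap Q$ receive $2a$. Otherwise it takes two values $a$, $a+1$; then $c$ receives $2a+1$ and these subchains receive $2a$, $2a+1$ or $2a+2$. The values on $\chi P\setminus\chi Q$ and $\chi Q\setminus\chi P$ are $0$ and $2N$.
\end{proof}

\begin{proposition}\label{Geometry}
Let $k\geq2$ and $D=\chi^k\Delta^m$, and let $L$, $L'$ be subcomplexes of $\Delta^m$.
\begin{enumerate}
\item[(i)] If $L$ is a non-empty face, then $D$ dismantles to $\chi^kL$.
\item[(ii)] The pair $(\chi^kL,\chi^kL')$ is $2^k$-separated in $D$.
\item[(iii)] For every $p\in\chi^kL$ there is a $2^k$-separated pair $(P,Q)$ in $D$ such that $P\cup Q=\chi^kL$, $p\in P\setminus Q$, and $D$ dismantles to $P$.
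\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from Lemma~\ref{Collapse}. Part (ii) is Lemma~\ref{Separation} for the subcomplexes $\chi L$ and $\chi L'$ of $\chi\Delta^m$.

For (iii), start from the chain $p$ and pass to the greatest element $k-2$ times. This gives a simplex $\gamma$ of the complex $\chi L$ such that, for any subcomplex $C$ of $\chi L$, we have $p\in\chi^{k-1}C$ if and only if $\gamma\in C$. Choose a vertex $c$ of $\gamma$. Let $A$ be the full subcomplex of $\chi L$ on the elements comparable to $c$, and $B$ the full subcomplex on the elements different from $c$. Then $A\cup B=\chi L$ and $\gamma\in A\setminus B$. Put $P=\chi^{k-1}A$ and $Q=\chi^{k-1}B$.

By Lemmas~\ref{Collapse} and~\ref{Separation}, we need only show that $\chi\Delta^m$ strongly collapses to~$A$. Remove the simplices $\sigma$ of $\Delta^m$ which are not comparable to $c$, by decreasing dimension. At its turn, $\sigma$ has $\sigma\cup c$ as least element above it. In what is left, every vertex other than $c$ is dominated by $c$, and we delete those outside $A$.
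\end{proof}

\section{Gluing maps and homotopies}\label{S4}
We shall fill a horn by adding its faces one at a time. To glue two partial solutions we need to connect them by homotopies of a special kind. So the induction has to produce such homotopies as well as fillers, and it must do so without subdividing any further.

\subsection*{Homotopies at a vertex}
For $x\in D$, let $D^x$ be the poset obtained by replacing $x$ with two elements $x^0<x^1$, both related to the other elements as $x$ was. It has a projection $\pi\colon D^x\to D$ with two sections $\iota_0\leq\iota_1$. An \defn{$x$-homotopy} is a map $h\colon D^x\to X$. Its \defn{ends} $h\iota_0$ and $h\iota_1$ agree on $D\setminus\{x\}$. It is \defn{constant on} $K\subseteq D$ if $h=h\iota_0\pi$ on $\pi^{-1}K$; this is automatic when $x\notin K$.

A \defn{path} with \defn{steps} $x_1,\dots,x_r$ is a sequence $u_0,\dots,u_r\colon D\to X$ in which $u_{j-1}$ and $u_j$ are the ends, in either order, of an $x_j$-homotopy. We write
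\begin{itemize}
\item $u\approx_Kv$ if $u$ and $v$ are joined by a path with all steps outside $K$;
\item $u\simeq_Kv$ if they are joined by a path whose homotopies are constant on $K$.
\end{itemize}
Both are equivalence relations, and the first implies the second.

\begin{lemma}\label{Homotopy}
Let $X$ be any simplicial set.
\begin{enumerate}
\item[(i)] $u\simeq_Kv$ if and only if $u$ and $v$ are joined by a finite zigzag of simplicial homotopies relative to $K$.
\item[(ii)] If $D$ dismantles to $K$, then every map $K\to X$ extends to $D$, and $u\approx_Kv$ for any two maps $u,v\colon D\to X$ which agree on $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) An $x$-homotopy gives a simplicial homotopy through the map $D\times[1]\to D^x$, $(y,e)\mapsto\iota_ey$. Conversely, list $D$ as $x_1,x_2,\dots$ so that all initial segments are up-sets. Map $D^{x_j}$ to $D\times[1]$ by sending $x_j^e$ to $(x_j,e)$, the earlier elements $y$ to $(y,1)$, and the later ones to $(y,0)$. These maps are order-preserving and cut a simplicial homotopy into a path. Both constructions preserve constancy on $K$.

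(ii) The removal of a beat point gives a retraction comparable to the identity. So there are order-preserving maps $1_D=\varphi_0,\dots,\varphi_r\colon D\to D$ which fix $K$, with consecutive ones comparable and $\varphi_r(D)=K$. Thus $K$ is a retract. Cut these homotopies as in (i), with target $D$. A step in $K$ then has equal ends and may be omitted. Hence $u\approx_Ku\varphi_r=v\varphi_r\approx_Kv$.
\end{proof}

\subsection*{Strings}
For the rest of this section $N\geq2$ is even, $X$ is an $(N+1)$-permutable simplicial set, and $(P,Q)$ is $N$-separated in $D$ by $\theta$. We put $Z=P\cap Q$, $K=P\cup Q$ and
\[
D_a=Z\cup\theta^{-1}\{a-1,a\},\qquad D_{[b]}=Z\cup\{x\mid\theta(x)\equiv b\bmod2\}.
\]
Every chain of $D$ lies in one of $D_1,\dots,D_N$.

A \defn{string} is a sequence $w=(w_1,\dots,w_\ell)$ of maps $D\to X$, with $\ell$ even, such that $w_b=w_{b+1}$ on $D_{[b]}$ for $1\le b<\ell$. Choose a finite $X'\subseteq X$ containing their images, and $\tau_0,\dots,\tau_{N+1}$ as in Lemma~\ref{Terms}. We define $\mu(w)\colon D\to X$ by
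\[
\mu(w)=\tau_a(w_1,\dots,w_\ell)\quad\text{on }D_a,\qquad1\leq a\leq N.
\]
This is well defined. Indeed, $w$ maps $D_a\cap D_{a+1}\subseteq D_{[a]}$ into $M_a$, and all other intersections are equal to $Z$, on which all the $w_b$ agree. Since $P\subseteq D_1\cap D_{[0]}$ and $Q\subseteq D_N\cap D_{[N]}$, we have
\begin{equation}\label{Boundary}
\mu(w)=w_1\text{ on }P,\qquad\mu(w)=w_\ell\text{ on }Q.
\end{equation}
Pulling back $P$, $Q$ and $\theta$, we obtain strings on any finite poset over $D$. Whenever an argument involves finitely many strings of one length, we use the same $X'$ and the same $\tau_a$ for all of them. Then $\mu$ \emph{commutes with precomposition by order-preserving maps over $D$}.

Let $u_0,\dots,u_r$ be a path with steps $x_j\notin Z$ and homotopies $\eta_j$. A \defn{schedule} for it is a function $s\colon\{1,\dots,\ell\}\to\{0,\dots,r\}$, with $\ell$ even, such that for each $b<\ell$ either $s(b)=s(b+1)$, or $\{s(b),s(b+1)\}=\{j-1,j\}$ with $\theta(x_j)\not\equiv b\pmod2$. Any walk on $\{0,\dots,r\}$ by unit steps becomes a schedule when its entries are suitably repeated.

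\begin{lemma}\label{Truncation}
If $s$ is a schedule, then $c_j=(u_{\min(s(b),j)})_b$ is a string for $0\leq j\leq r$. For $j\geq1$, the strings $c_{j-1}$ and $c_j$ are the ends of a string on $D^{x_j}$ whose $b$-th entry is $\eta_j$ if $s(b)\geq j$ and $u_{s(b)}\pi$ if $s(b)<j$.
\end{lemma}
\begin{proof}
The maps $u_{j-1}$ and $u_j$ agree away from $x_j$, and $u_{j-1}\pi$ and $\eta_j$ agree away from its two copies. Wherever $s$ passes between $j-1$ and $j$, we have $x_j\notin D_{[b]}$.
\end{proof}

\begin{definition}
A down-set $C$ of $D$ is \defn{tame} if, for every $(N+1)$-permutable simplicial set $Y$, every map $C\to Y$ extends to $D$, and $u\approx_Cv$ whenever $u,v\colon D\to Y$ agree on $C$.
\end{definition}

\begin{proposition}\label{Glue}
If $P$, $Q$ and $Z$ are tame, then every map $K\to X$ extends to~$D$, and $u\simeq_Kv$ whenever $u,v\colon D\to X$ agree on $K$.
\end{proposition}
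\begin{proof}
Given $f\colon K\to X$, extend $f|_P$ and $f|_Q$ to $D$. The two maps agree on $Z$, so they are joined by a path with steps outside $Z$. A schedule turns this path into a string $w$ from the first to the second, and $\mu(w)$ extends $f$ by \eqref{Boundary}.

Now let $u$ and $v$ agree on $K$. By tameness of $P$ and $Q$ and Lemma~\ref{Homotopy}(i), there are homotopies $H_P,H_Q\colon D\times I\to X$ from $u$ to $v$, relative to $P$ and to $Q$ respectively. Here $I$ is a zigzag poset $0<1>2<\cdots$; after inserting constant homotopies we may take the same $I$ for both. Let $\Sigma$ consist of two copies of $I$ glued at their endpoints, and let $\rho_P,\rho_Q\colon X^\Sigma\to X^I$ be the restrictions. Together $H_P$ and $H_Q$ define $H\colon D\to X^\Sigma$. On $Z$ it agrees with the composite $H'$ of $u$ and the diagonal $X\to X^\Sigma$. Since $X^\Sigma$ is $(N+1)$-permutable and $Z$ is tame, there is a path $H=H_0,\dots,H_r=H'$ with steps outside $Z$.

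Choose a schedule with $s(1)=s(\ell)=0$ and $s(b_0)=r$ for some $b_0$. As $\rho_PH_r=\rho_QH_r$, the maps
\[
\rho_PH_{s(b)}\quad(b\leq b_0),\qquad\rho_QH_{s(b)}\quad(b\geq b_0)
\]
form a string on $D\times I$ from $H_P$ to $H_Q$. By \eqref{Boundary}, its image under $\mu$ is a homotopy relative to $K$. Hence
\[
\mu\bigl((u_{s(b)})_b\bigr)\simeq_K\mu\bigl((v_{s(b)})_b\bigr),
\]
where $u_j$ and $v_j$ are the values of $H_j$ at the two endpoints of $I$.

The $u_j$ form a path starting at $u$, with the same steps as the $H_j$. Apply Lemma~\ref{Truncation} to it. Each of the strings on $D^{x_j}$ has first and last entry $u\pi$, so $\mu$ turns it into an $x_j$-homotopy which is constant on $K$. Thus $u=\mu(c_0)\simeq_K\mu(c_r)=\mu((u_{s(b)})_b)$. The same argument applies to $v$, and $u\simeq_Kv$ follows.
\end{proof}

To continue the induction we need $\approx_K$ in place of $\simeq_K$. The next proposition removes the steps which lie in $K$.

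\begin{proposition}\label{Remove}
Suppose that $D$ dismantles to $P$, and let $p\in P\setminus Q$. If a $p$-homotopy $h\colon D^p\to X$ is constant on $K$, then $h\iota_0\approx_Kh\iota_1$.
\end{proposition}
\begin{proof}
We work on $G=D^p$, and write $\tilde P$, $\tilde K$ for the inverse images of $P$, $K$. The idempotent $\varepsilon=\iota_0\pi$ of $G$ sends $p^1$ to $p^0$ and fixes all other elements. Let $\mathcal G$ be the set of maps $g\colon G\to X$ such that $g\approx_{\tilde K}g'$ for some $g'$ with $g'=g'\varepsilon$. It suffices to prove that $h\in\mathcal G$, for then $h\iota_0\approx_Kg'\iota_0=g'\iota_1\approx_Kh\iota_1$.

Clearly $h\varepsilon\in\mathcal G$. The removals which dismantle $D$ to $P$ also dismantle $G$ to $\tilde P$. Since $h$ and $h\varepsilon$ agree on $\tilde P$, Lemma~\ref{Homotopy}(ii) gives $h\approx_{\tilde P}h\varepsilon$. By definition, $\mathcal G$ is stable under steps outside $\tilde K$. So it is enough to prove:
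\begin{center}
\emph{if $g_0\in\mathcal G$, $q\in Q\setminus P$ and $g$ agrees with $g_0$ on $G\setminus\{q\}$, then $g\in\mathcal G$.}
\end{center}

Choose a path $g_0,\dots,g_r$ with $g_r=g_r\varepsilon$, steps $x_j\notin\tilde K$ and homotopies $\eta_j$. The map $\varepsilon$ also acts on each $G^{x_j}$, so $g_0\varepsilon,\dots,g_r\varepsilon$ is a path with homotopies $\eta_j\varepsilon$. Choose a schedule for it with $\ell\geq4$, $s(1)=s(2)=r$ and $s(\ell-1)=s(\ell)=0$. In the strings of Lemma~\ref{Truncation} we change the first and the last entry, to obtain
\[
c'_j=\bigl(g_j,\ g_{\min(s(2),j)}\varepsilon,\ \dots,\ g_{\min(s(\ell-1),j)}\varepsilon,\ g\varepsilon\bigr).
\]
These are still strings. Indeed, the first two entries $g_j$ and $g_j\varepsilon$ agree away from $p^1$, and the last two entries $g_0\varepsilon$ and $g\varepsilon$ agree away from $q$. The positions $1$ and $\ell-1$ are odd, while $\theta(p^1)=0$ and $\theta(q)=N$ are even.

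For the same reason we may replace, in the string on $G^{x_j}$, the first entry by $\eta_j$ and the last by the constant homotopy at $g\varepsilon$. The resulting string has ends $c'_{j-1}$ and $c'_j$. Applying $\mu$, we find $\mu(c'_0)\approx_{\tilde K}\mu(c'_r)$. All entries of $c'_r$ are invariant under $\varepsilon$, hence so is $\mu(c'_r)$. Therefore $\mu(c'_0)\in\mathcal G$.

Finally we compute $\mu(c'_0)$, where $c'_0=(g_0,g_0\varepsilon,\dots,g_0\varepsilon,g\varepsilon)$. By \eqref{Identities} it is $g_0$ on $G_1$ and $g\varepsilon$ on $G_N$. As $q\notin G_1$ and $p^1\notin G_N$, it agrees with $g$ on both. The other $G_a$ contain neither $p^1$ nor $q$, so there all entries of $c'_0$ agree with $g$. Thus $g=\mu(c'_0)\in\mathcal G$.
\end{proof}

\section{Permutability and the Kan property}\label{S5}

\begin{proposition}\label{Kan}
Let $k\geq1$. If $X$ is a $(2^k+1)$-permutable simplicial set, then $\Ex^kX$ is a Kan complex.
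\end{proposition}
\begin{proof}
Fix $m\geq1$ and a vertex $i$ of $\Delta^m$, and put $D=\chi^k\Delta^m$. Let $F_1,\dots,F_t$ be faces of $\Delta^m$ containing $i$, where $t\geq1$, and let $K=\chi^k(F_1\cup\dots\cup F_t)$. We prove by induction on $t$, for all $(2^k+1)$-permutable $X$ at once, that every map $K\to X$ extends to $D$. Since $\Lambda^m_i$ is a union of such faces, this gives the result by adjunction. For $t\geq2$ we put
\[
P=\chi^k(F_1\cup\dots\cup F_{t-1}),\qquad Q=\chi^kF_t,\qquad Z=P\cap Q=\chi^k\bigcup_{j<t}(F_j\cap F_t).
\]
The induction hypothesis applies to each of these.

\emph{The case $k\geq2$.} We take $N=2^k$ and prove the stronger statement that $K$ is tame. For $t=1$ this follows from Proposition~\ref{Geometry}(i) and Lemma~\ref{Homotopy}(ii). For $t\geq2$, Propositions~\ref{Geometry}(ii) and~\ref{Glue} show that maps extend from $K$ to $D$, and that $u\simeq_Kv$ whenever $u$ and $v$ agree on $K$. Consider a step $p\in K$ of a path witnessing this. Apply Proposition~\ref{Remove} to the pair which Proposition~\ref{Geometry}(iii) provides for $p$. It replaces that step by a path with steps outside $K$. Hence $u\approx_Kv$.

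\emph{The case $k=1$.} For $t=1$, a retraction of the vertices of $\Delta^m$ to those of $F_1$ induces a retraction of $D$ to $K$. Let $t\geq2$ and $f\colon K\to X$. Write $C\cone$ for a poset $C$ with a new greatest element. Since $D$ has a greatest element, extensions of $f|_P$ and $f|_Q$ to $D$ give extensions $c_P\colon P\cone\to X$ and $c_Q\colon Q\cone\to X$.

Let $Y=\Hom(\Gamma^\bullet,X)$, where $\Gamma^d$ consists of two copies of $[d]\cone$ glued along $[d]$. It is $3$-permutable by Lemma~\ref{Closure}. For a non-empty connected poset $C$, a map $C\to Y$ is a pair of maps $C\cone\to X$ which agree on $C$. So $(c_P,c_Q)$ defines a map $Z\to Y$, which extends to $D$ by induction. We obtain $u,v\colon D\cone\to X$ which agree on $D$ and satisfy $u=c_P$ and $v=c_Q$ on $Z\cone$.

Take $\tau_1$, $\tau_2$ from Lemma~\ref{Terms}, for $n=3$, $\ell=4$ and an $X'$ containing the images of these four maps. Consider
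\[
\tau_1(c_P,u,v,v)\ \text{ on }P\cone,\qquad\tau_2(u,u,v,c_Q)\ \text{ on }Q\cone.
\]
They agree on $Z\cone$, because $\tau_1(u,u,v,v)=\tau_2(u,u,v,v)$. By \eqref{Identities} they restrict to $f$ on $P$ and on $Q$. So they extend $f$ to $K\cone$. It remains to compose with the order-preserving map $D\to K\cone$ which fixes $K$ and sends all other elements to the top.
\end{proof}

The use of quaternary operations for $k=1$ should be compared with the work of Gran and Rodelo on pullbacks in Goursat categories~\cite{GR}. We can now prove the main result.

\begin{theorem}\label{Main}
Let $\A$ be finitely complete, let $\E$ satisfy (E1)--(E4), and let $k\geq0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(\A,\E)$ is $(2^k+1)$-permutable;
\item[(ii)] $\Ex^k\XX$ is $\E$-Kan for every simplicial object $\XX$;
\item[(iii)] for every simplicial object $\XX$ there are $m\geq2$ and $i$ such that $\Ex^k\XX$ fills $(m,i)$-horns.
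\end{enumerate}
\end{theorem}
\begin{proof}
For $k=0$ combine Theorem~\ref{Maltsev} and Corollary~\ref{Two}. Let $k\geq1$. If (i) holds, then for each point $F$ the simplicial set $F\Ex^k\XX=\Ex^kF\XX$ is Kan, by Lemma~\ref{Closure} and Proposition~\ref{Kan}. Lemma~\ref{Points} now gives (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Proposition~\ref{NoHorn}.
\end{proof}

\begin{corollary}
A regular category is Goursat if and only if $\Ex\XX$ is Kan for each of its simplicial objects $\XX$.\qed
\end{corollary}

\begin{corollary}\label{Varieties}
A variety is $n$-permutable for some $n$ if and only if each of its simplicial algebras becomes Kan after finitely many applications of $\Ex$. If $n\geq2$ is least possible, then the least number of applications which suffices for all simplicial algebras is $\lceil\log_2(n-1)\rceil$.
\end{corollary}
\begin{proof}
As $n$-permutability implies $(n+1)$-permutability, Theorem~\ref{Main} gives everything except the ``if'' part. Suppose that the variety is $n$-permutable for no $n$. For each $k$ choose $\XX_k$, necessarily non-empty, such that $\Ex^k\XX_k$ is not Kan. As a simplicial set, $\XX_k$ is a retract of $\XX=\prod_j\XX_j$. So no $\Ex^k\XX$ is Kan.
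\end{proof}

\subsection*{Some examples}

\begin{example}[Varieties]
Implication algebras form a $3$-permutable variety which is not Mal'tsev~\cite{Mitschke}. So there is a simplicial implication algebra which violates every horn condition in dimensions $\geq2$, whereas $\Ex\XX$ is Kan for every simplicial implication algebra $\XX$. Since for each $n\geq2$ there is a variety which is $(n+1)$-permutable but not $n$-permutable~\cite{Schmidt}, every natural number occurs as the least number of applications in Corollary~\ref{Varieties}.
\end{example}

\begin{example}[Topological algebras]
Let $\A$ be the category of topological algebras of an $n$-permutable variety, and $\E$ the class of morphisms which have a continuous section. Axioms (E1)--(E4) hold. The terms which witness $n$-permutability turn an $(R,S)$-chain continuously into an $(S,R)$-chain with the same endpoints, so $(\A,\E)$ is $n$-permutable. Hence, as soon as $2^k+1\geq n$, fillers in $\Ex^k\XX$ can be chosen to depend continuously on the horn.
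\end{example}

\end{document}
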